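\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\Sf{\mathbb S}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\newcommand\cW{\mathcal W}
\newcommand\cX{\mathcal X}
\newcommand\cM{\mathcal M}
\newcommand\Ln{\mathcal L^n}
\newcommand\Hn{\mathcal H^{n-1}}
\newcommand\dd{\,\mathrm d}
\newcommand\Fh{\widehat F}
\newcommand\Eh{\widehat E}
\newcommand\Ph{\Psi_{\rm hom}}
\newcommand\gh{g_{\rm hom}}
\newcommand\Fhom{F_{\rm hom}}
\newcommand\mb{m_{\rm b}}
\newcommand\ms{m_{\rm s}}
\newcommand\one{\mathbf 1}
\newcommand\res{\mathbin{\llcorner}}
\DeclareMathOperator\dist{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
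\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Cohesive phase-field functionals with superlinear growth]{$\Gamma$-convergence and homogenisation of cohesive phase-field functionals with superlinear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the $\Gamma$-limit of the vector-valued phase-field models for cohesive fracture of Conti, Focardi, and Iurlano in the regime where the cohesive law has infinite slope at the origin. A lower and an upper bound were known, with two surface densities whose equality had been established only under a condition that makes the optimal profiles one-dimensional. We prove that the two densities always agree. This follows from an almost sure homogenisation theorem for \emph{stationary random} coefficients, in which the degradation function need not be of power type. For quadratic energies the theorem also covers cohesive laws with finite slope. In that case the phase field and its gradient enter the cell formula of the volume term as well.
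\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the asymptotic behaviour, as $\eps\to0$, of the \emph{cohesive} phase-field functionals
\begin{equation}\label{e:F}
F_\eps(u,v,A)=\int_Aa_\eps(v)\Psi(\tfrac x\eps,\nabla u)\dd x+\int_A\Big(b_1(\tfrac x\eps)\frac{(1-v)^{q'}}\eps+b_2(\tfrac x\eps)\eps^{q-1}|\nabla v|^q\Big)\dd x .
\end{equation}
Here $A\subset\R^n$ is open and bounded, $u:A\to\R^N$ is a deformation, $v:A\to[0,1]$ is a phase field, the elastic energy $\Psi$ has growth of order $q>1$, and $q'=q/(q-1)$. The stiffness is degraded through the coefficient
\begin{equation}\label{e:a}
a_\eps(v)=1\wedge\eps^{q-1}f^q(v),
\end{equation}
where $f$ increases from $f(0)=0$ to $f(1)=+\infty$. The prototype is $f(s)=cs(1-s)^{-p}$ with $p\ge1$.

For homogeneous materials these functionals were introduced by Conti, Focardi, and Iurlano \cite{CFI16,CFI25}. Unlike the Ambrosio--Tortorelli functional \cite{AT}, they produce a surface energy which depends on the opening $\zeta$ of the crack and vanishes with it. Its behaviour is governed by
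\[
\varsigma:=\lim_{s\to1}(1-s)f(s).
\]
In the \emph{linear regime} $\varsigma<\infty$ the surface energy is linear at small openings, the material has a finite strength, and the limit contains a Cantor term. In the \emph{superlinear regime} $\varsigma=\infty$ the surface energy has infinite slope at the origin, and the limit lives on $GSBV$ functions whose jump set may have infinite measure. For instance, the prototype with $p>1$ gives a law of order $|\zeta|^{2/(p+1)}$. The choice $f(s)=|\log(1-s)|/(1-s)$ gives the Read--Shockley law $|\zeta|\,|\log|\zeta||$ (cf.\ \cite{CCGM}).

The scalar isotropic case is treated in \cite{CFI16} (see also \cite{ACF}). For vector-valued maps, the $\Gamma$-limit in the linear regime was found in \cite{CFI24}, and for a wider family of damage and degradation laws by Colasanto \cite{Col}. In the superlinear regime the picture is incomplete. In \cite{CFI25} the $\Gamma$-liminf is bounded from below in terms of a surface density $g_{\inf}$, in whose definition the coefficient $\eps^{q-1}f^q(v)$ is truncated. The $\Gamma$-limsup is bounded from above in terms of a density $g_{\sup}$, defined without truncation. The two are shown to agree when the $q$-recession function of $\Psi$ has the \emph{projection property}
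\[
\Psi_\infty(\xi)\ge\Psi_\infty(\xi\nu\otimes\nu)\qquad\text{for all }\xi\in\R^{N\times n},\ \nu\in\Sf^{n-1},
\]
which reduces the cell problem to one dimension. This property fails for simple polyconvex energies such as $(|\xi|^2-2\det\xi)^2+(\det\xi-1)^2$. Whether $g_{\inf}=g_{\sup}$ in general is left open in \cite[Section 1]{CFI25}, and the same obstruction is the reason given in \cite{Col} for considering only the linear regime.

We prove that $g_{\inf}=g_{\sup}$ with no structural condition on $\Psi$, and so identify the $\Gamma$-limit (Corollary \ref{c:main}). We obtain this as a particular case of a homogenisation theorem for stationary random $\Psi,b_1,b_2$ (Theorem \ref{t:main}). The theorem holds for every $q>1$ and every $f$ in the superlinear regime, and for $q=2$ in the linear regime. To our knowledge, the homogenisation of \eqref{e:F} is new in both regimes, even for periodic coefficients. Earlier results concern phase-field models with brittle limits \cite{BMZ}, sharp-interface energies with a positive cost for opening a crack \cite{CDMSZs}, or energies whose volume term grows linearly, either with sharp interfaces \cite{CDMSZg,DMT24,DMD} or with a phase field \cite{CFZ}.

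Our starting point is the last of these works, by Colasanto, Focardi, and Zeppieri. There the cohesive law is defined by a Dirichlet problem on large cubes in which the recession function of the volume integrand is coupled with the phase field. Subadditivity shows that this problem has a limit, and a blow-up argument identifies that limit as the surface density of an abstract $\Gamma$-limit. The scheme, which builds on \cite{DMM,CDMSZs,CDMSZg}, never asks what optimal profiles look like, and this makes it suitable for the problem of \cite{CFI25}. Models of type \eqref{e:F} are mentioned in \cite{CFZ} as a further direction, but are not studied there.

\subsection{Deterministic homogenisation}
We first assume that the limits defining the volume and the surface density exist and are spatially homogeneous. The surface cell problem involves the \emph{untruncated} coefficient $\eps^{q-1}f^q(v)$. The main task is therefore to turn a pair with a given energy \eqref{e:F} into a competitor for that problem. For the prototype, the truncation in \eqref{e:a} is active where $1-v\lesssim\eps^{1/(pq')}$. Raising $1-v$ to this level costs $\eps^{1/p-1}$ per unit volume, which is affordable only if $p=1$.

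The new ingredient is Lemma \ref{l:key}, in which $u$ and $v$ are modified together. Where $1-v$ lies below a level $\delta$, we replace $u$ by a staircase with steps of height $\delta/f(1-\delta)$, and we raise $1-v$ to $\delta$ only on the risers. On the flat parts the size of the coefficient is irrelevant. No single level makes the error small a priori. However, the errors belonging to a lacunary family of $M$ levels add up to a fixed multiple of the energy, so one of them is of order $1/M$. The use of the coarea formula to produce staircases goes back to Ambrosio \cite{Amb}, and was adapted to superlinear sharp-interface energies in \cite{CFI25}. Here the staircase has to be a Sobolev function and has to be matched with $u$ across an irregular level set of $v$.

In the linear regime a further effect appears. Diffuse damage has size $\eps^{1/2}$ and oscillates on the scale $\eps$, so that its gradient contributes to the volume energy. As a result a laminate is strictly stronger, across its layers, than its weakest phase (Remark \ref{r:laminate}).

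\subsection{Stochastic homogenisation}
For stationary coefficients we show that the two limits above exist almost surely, by the Akcoglu--Krengel theorem and the method of \cite{CDMSZs,CFZ}. Our boundary datum is a fully developed crack. This allows cell problems with different centres and normals to be compared by inserting a further crack.

\section{Preliminaries and set up}
\subsection{Notation}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item We fix $n\ge2$, $N\ge1$, and $q\in(1,\infty)$. We write $|B|=\Ln(B)$ and agree that $0\cdot\infty=0$. The bounded open subsets of $\R^n$ form the class $\cA$, and those with Lipschitz boundary the class $\cA_\infty$. A \emph{rectangle} is an open box with arbitrary orientation.
\item $\cW(A):=W^{1,q}(A,\R^N)\times W^{1,q}(A,[0,1])$. We always write $d:=1-v$, and likewise $d_j:=1-v_j$, $\tilde d:=1-\tilde v$. We set $\phi(t):=0\vee t\wedge1$.
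\item As in \cite{CDMSZs,CFZ}, we split $\Sf^{n-1}$ into two Borel half-spheres $\hat\Sf^{n-1}_\pm$, in each of which rational vectors are dense. We choose $R_\nu\in O(n)$ with $R_\nu e_n=\nu$, depending continuously on $\nu\in\hat\Sf^{n-1}_\pm$ and rational when $\nu$ is rational. We set $Q^\nu_\rho(x):=x+R_\nu(-\frac\rho2,\frac\rho2)^n$.
\item $\ell_\xi(y):=\xi y$, $\Pi^\nu_x:=\{y:(y-x)\cdot\nu=0\}$, and $u_{x,\zeta,\nu}:=\zeta\one_{\{y:(y-x)\cdot\nu\ge0\}}$.
\item We fix a $1$-Lipschitz map $T\in C^1(\R^N,\R^N)$ with $T(y)=y$ for $|y|\le1$ and $T(y)=0$ for $|y|\ge3$, and set $T_s(y):=sT(y/s)$.
\item\label{n:gbv} For $BV$, $SBV$, and $GBV$ we follow \cite{AFP}. The functional
\[
V(w,A):=\int_A|\nabla w|\dd x+|D^cw|(A)+\int_{J_w\cap A}|[w]|\wedge1\dd\Hn,
\]
extended by $+\infty$ outside $GBV(A)$, is lower semicontinuous in $L^1(A)$. We write $u\in GBV_\star(A,\R^N)$ if $V$ is finite on each component of $u$. For such maps $D^cu$ is a finite matrix-valued measure, the approximate limit of $u$ is finite $|D^cu|$-a.e., and the traces $u^\pm$ are finite $\Hn$-a.e.\ on $J_u$. Moreover $T_s(u)\in BV(A,\R^N)$ obeys the usual chain rule. See \cite{AlFoc,DMT22,DMD}.
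\end{enumerate}

\subsection{The subadditive ergodic theorem}
Let $(\Omega,\mathcal T,P)$ be a complete probability space with a group $(\tau_z)_{z\in\Z^k}$ of $P$-preserving transformations, and let $\mathcal I_k$ be the family of half-open intervals $[a,b)\subset\R^k$. A map $\mu:\Omega\times\mathcal I_k\to[0,\infty)$ is a \emph{subadditive process} if it is measurable in $\omega$, subadditive under finite partitions, bounded by a fixed multiple of $\mathcal L^k$, and satisfies $\mu(\omega,I+z)=\mu(\tau_z\omega,I)$ for $z\in\Z^k$. We use the following form of the theorem of \cite{AK} (see also \cite{DMM} and \cite[Section 2.2]{CFZ}).

\begin{theorem}\label{t:AK}
For every subadditive process $\mu$ there is a measurable function $\gamma$ such that, for every $I\in\mathcal I_k$, almost surely $\mu(\omega,rI)/\mathcal L^k(rI)\to\gamma(\omega)$ as $r\to\infty$.
\end{theorem}

\subsection{Assumptions}
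Throughout, $f:[0,1)\to[0,\infty)$ is continuous and nondecreasing, $f^{-1}(0)=\{0\}$, and $f(1):=+\infty$. We assume that one of the following holds:
\begin{itemize}
\item[(S)] $(1-s)f(s)\to\varsigma=+\infty$ as $s\to1$;
\item[(L)] $q=2$, $(1-s)f(s)\to\varsigma\in(0,\infty)$ as $s\to1$, and $(1-s)f(s)\le\varsigma$ on $[0,1)$.
\end{itemize}

\begin{definition}[Admissible medium]\label{d:medium}
A triple of Borel functions $\Psi:\R^n\times\R^{N\times n}\to[0,\infty)$, $b_1,b_2:\R^n\to[\Lambda^{-1},\Lambda]$ is an \emph{admissible medium} if there are constants $C_\eta$ and a function $\Psi_\infty$, positively $q$-homogeneous in $\xi$, such that for all $\eta\in(0,1)$ and all $y,\xi,\xi'$
\begin{enumerate}[label=($\Psi$\arabic*)]
\item\label{P1} $\Lambda^{-1}|\xi|^q-\Lambda\le\Psi(y,\xi)\le\Lambda(|\xi|^q+1)$;
\item\label{P2} $\Psi(y,\xi+\xi')\le(1+\eta)\Psi(y,\xi)+\eta+C_\eta|\xi'|^q$;
\item\label{P3} $|\Psi(y,\xi)-\Psi_\infty(y,\xi)|\le\eta|\xi|^q+C_\eta$.
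\end{enumerate}
\end{definition}

By scaling,
\begin{equation}\label{e:Pinf}
\Lambda^{-1}|\xi|^q\le\Psi_\infty(y,\xi)\le\Lambda|\xi|^q,\qquad\Psi_\infty(y,\xi+\xi')\le(1+\eta)\Psi_\infty(y,\xi)+C_\eta|\xi'|^q,
\end{equation}
and, after enlarging $C_\eta$,
\begin{equation}\label{e:PP}
\Psi\le(1+\eta)\Psi_\infty+C_\eta,\qquad\Psi_\infty\le(1+\eta)\Psi+C_\eta .
\end{equation}
Constants denoted by $c$ or $C$ depend only on $n,N,q,\Lambda,f$, unless we say otherwise. The constants $C_\eta$ may change from line to line.

\begin{remark}\label{r:hom}
Let $\Psi=\Psi(\xi)\ge0$ be continuous and satisfy \ref{P1}, and let $t^{-q}\Psi(t\xi)$ converge uniformly on $\{|\xi|=1\}$ as $t\to\infty$, as in \cite{CFI24,CFI25}. Then \ref{P3} is clear, and \ref{P2} holds too. Indeed, given $\eta'>0$, uniform continuity of $\Psi$ on balls and of $\Psi_\infty$ on the sphere gives $t>0$ such that $|\Psi(\xi+\xi')-\Psi(\xi)|\le\eta'(1+|\xi|^q)\le C\eta'(1+\Psi(\xi))$ if $|\xi'|\le t(1+|\xi|)$. For the remaining $\xi'$ we have $\Psi(\xi+\xi')\le C_t|\xi'|^q$.
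\end{remark}

\begin{definition}[Stationary random medium]
A \emph{stationary random medium} is a triple $(\Psi,b_1,b_2)$ which depends in addition on $\omega\in\Omega$, is jointly measurable, and is admissible for each $\omega$ with constants independent of $\omega$. We require that $\Psi(\omega,y+z,\xi)=\Psi(\tau_z\omega,y,\xi)$ and $b_i(\omega,y+z)=b_i(\tau_z\omega,y)$ for a $P$-preserving group $(\tau_z)_{z\in\Z^n}$. The medium is \emph{ergodic} if the group is.
\end{definition}

\subsection{Auxiliary functionals}
We define $F_\eps(u,v,A)$ by \eqref{e:F} on $\cW(A)$ and as $+\infty$ elsewhere, and we denote the second integral in \eqref{e:F} by $\cD_\eps(v,A)$. We shall also use
\begin{align*}
S_\eps(u,v,A)&:=\int_A\eps^{q-1}f^q(v)\Psi_\infty(\tfrac x\eps,\nabla u)\dd x+\cD_\eps(v,A),\\
E_\eps(u,v,A)&:=\int_Ae_\eps\dd x,\qquad e_\eps:=a_\eps(v)|\nabla u|^q+\frac{d^{q'}}\eps+\eps^{q-1}|\nabla v|^q .
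\end{align*}
Note that $E_\eps$ is a particular case of $F_\eps$, that $\Lambda^{-1}E_\eps-\Lambda|A|\le F_\eps\le\Lambda(E_\eps+|A|)$, and that
\begin{equation}\label{e:scal}
S_\eps(u,v,A)=\eps^{n-1}S_1(u(\eps\,\cdot),v(\eps\,\cdot),A/\eps).
\end{equation}
For $\delta\in(0,1]$ and $s\ge0$ set
\[
\kappa(\delta):=\inf_{0<t\le\delta}tf(1-t),\qquad g_0(s):=\inf_{0<\delta\le1}\{\delta^2+\kappa(\delta)s\}=\inf_{0<\delta<1}\{\delta^2+\delta f(1-\delta)s\}.
\]
The function $\kappa$ is nonincreasing, positive on $(0,1)$, and $\kappa(0^+)=\varsigma$. The function $g_0$ is continuous, concave, and nondecreasing, with $g_0(0)=0$ and $g_0\le1$. Since $g_0(s)\ge\delta^2\wedge\kappa(\delta)s$ for every $\delta$, and $g_0(s)\le\varsigma s$, we have
\begin{equation}\label{e:g0}
g_0(s)\ge c\,(s\wedge1),\qquad\lim_{s\to0}g_0(s)/s=\varsigma .
\end{equation}
We call $Z:=\{a_\eps(v)=1\}$ the \emph{saturated set}. Outside $Z$ we have $\eps f^{q'}(v)<1$. Together with Young's inequality this gives
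\begin{equation}\label{e:young}
e_\eps\ge d|\nabla v|\quad\text{everywhere},\qquad e_\eps\ge\kappa(d)|\nabla u|\quad\text{and}\quad e_\eps\ge\kappa(d)^{q'}\quad\text{outside }Z .
\end{equation}

Let $\Sigma$ be closed, put $t:=\dist(\cdot,\Sigma)/\eps$, and let $(u,v)$ be of class $W^{1,q}$ on $A\cap\{t>1/4\}$. \emph{Cutting $(u,v)$ along $\Sigma$} means replacing it by
\[
(\hat u,\hat v):=\big(\phi(2t-1)u,\ v\wedge\phi(t-1)\big)\in\cW(A).
\]
Since $\hat v=0$ on $\{t\le1\}$, while $\hat u=u$ and $\hat v\le v$ on $\{t>1\}$,
\begin{equation}\label{e:cut}
S_\eps(\hat u,\hat v,A)\le S_\eps(u,v,A\cap\{t>1\})+C\eps^{-1}|A\cap\{t<2\}|,
\end{equation}
and the same holds for $E_\eps$. We denote by $U^\eps_{x,\zeta,\nu}$ the pair obtained by cutting $(u_{x,\zeta,\nu},1)$ along $\Pi^\nu_x$.

\section{Statements of the main results}
The surface cell problem is
\[
\ms(x,\zeta,\nu;A):=\inf\{S_1(u,v,A):(u,v)\in\cW(A),\ (u,v)-U^1_{x,\zeta,\nu}\in W^{1,q}_0\},
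\]
and we abbreviate $X_r(x,\zeta,\nu):=r^{1-n}\ms(x,\zeta,\nu;Q^\nu_r(x))$. The volume cell problem depends on the regime. In case (S) it is the classical one,
\[
\mb(\xi,A):=\inf\Big\{\int_A\Psi(y,\nabla u)\dd y:u-\ell_\xi\in W_0^{1,q}(A,\R^N)\Big\}.
\]
In case (L) we set
\begin{equation}\label{e:mbL}
\mb(\xi,A):=\inf\int_A\Big(\Big(1\wedge\frac{\varsigma^2}{w^2}\Big)\Psi(y,\nabla u)+b_1(y)w^2+b_2(y)|\nabla w|^2\Big)\dd y,
\end{equation}
where $u-\ell_\xi\in W^{1,2}_0(A,\R^N)$ and $0\le w\in W_0^{1,2}(A)$.

\begin{theorem}[Homogenisation formulas]\label{t:form}
For every stationary random medium there is $\Omega'\in\mathcal T$ with $P(\Omega')=1$ such that, for $\omega\in\Omega'$, the limits
\begin{align}
\Ph(\xi)&=\lim_{r\to\infty}\frac{\mb(\xi,rR)}{|rR|},\label{e:Hb}\\
\gh(\zeta,\nu)&=\lim_{r\to\infty}X_r(rx,\zeta,\nu)\label{e:Hs}
\end{align}
exist for all $\xi\in\R^{N\times n}$, $\zeta\in\R^N\setminus\{0\}$, $\nu\in\Sf^{n-1}$, all rectangles $R$, and all $x\in\R^n$, and do not depend on $R$ or $x$. They are jointly measurable in $\omega$ and in the other variables, and they are deterministic if the medium is ergodic.
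\end{theorem}

Let $\Ph^\infty(\xi):=\limsup_{t\to\infty}\Ph(t\xi)/t$. For $u\in GBV_\star(A,\R^N)$ set
\[
\Fhom(u,A):=\int_A\Ph(\nabla u)\dd x+\int_A\Ph^\infty\Big(\frac{\mathrm dD^cu}{\mathrm d|D^cu|}\Big)\dd|D^cu|+\int_{J_u\cap A}\gh([u],\nu_u)\dd\Hn,
\]
and set $\Fhom(u,A):=+\infty$ otherwise.

\begin{theorem}[Almost sure $\Gamma$-convergence]\label{t:main}
Assume \textup{(S)} or \textup{(L)}, and let a stationary random medium be given. For every $\omega\in\Omega'$, $A\in\cA_\infty$, and $(u,v)\in L^1(A,\R^{N+1})$,
\begin{equation}\label{e:Glim}
\Gamma(L^1)\text{-}\lim_{\eps\to0}F_\eps(u,v,A)=\begin{cases}\Fhom(u,A)&\text{if $v=1$ a.e.\ in }A,\\+\infty&\text{otherwise.}\end{cases}
\end{equation}
Moreover $\gh(\zeta,\nu)=\gh(-\zeta,-\nu)$ and, with $\bar q=q$ in case \textup{(S)} and $\bar q=1$ in case \textup{(L)},
\begin{equation}\label{e:growth}
c|\xi|^{\bar q}-C\le\Ph(\xi)\le C(|\xi|^{\bar q}+1),\qquad c\,g_0(|\zeta|)\le\gh(\zeta,\nu)\le Cg_0(|\zeta|).
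\end{equation}
\end{theorem}

In case (S) we thus have $\Ph^\infty(\xi)=+\infty$ for $\xi\ne0$, so that $\Fhom$ can be finite only on $(GSBV(A))^N$.

Now let the medium be independent of $\omega$ and $y$, with $\Psi$ as in Remark \ref{r:hom}. For $M\in(0,+\infty]$ define
\[
g^M(\zeta,\nu):=\inf\ \liminf_{j\to\infty}\Big(\int_{Q_1^\nu(0)}\big(M\wedge\eps_j^{q-1}f^q(v_j)\big)\Psi_\infty(\nabla u_j)\dd x+\cD_{\eps_j}(v_j,Q_1^\nu(0))\Big).
\]
The infimum is over all $\eps_j\to0$ and $(u_j,v_j)\in\cW(Q^\nu_1(0))$ with $u_j\to u_{0,\zeta,\nu}$ in $L^1$.

\begin{corollary}[Homogeneous materials]\label{c:main}
In this setting, and under \textup{(S)}, $g^M=\gh$ for every $M\in(0,+\infty]$. The $\Gamma$-limit of $F_\eps(\cdot,\cdot,A)$ exists for every $A\in\cA_\infty$. It equals
\[
\int_A\Psi^{\rm qc}(\nabla u)\dd x+\int_{J_u\cap A}\gh([u],\nu_u)\dd\Hn
\]
if $u\in GBV_\star(A,\R^N)$, $D^cu=0$, and $v=1$, and it is $+\infty$ otherwise. Here $\Psi^{\rm qc}$ is the quasiconvex envelope of $\Psi$.
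\end{corollary}

By monotonicity in $M$, the same value $\gh$ is obtained if the truncation level diverges along the sequence. The truncated and untruncated cell formulas therefore agree. For $f(s)=cs(1-s)^{-p}$ with $p>1$, this is the equality $g_{\inf}=g_{\sup}$ asked for in \cite{CFI25}.

\begin{remark}[Strength of a laminate]\label{r:laminate}
The term $|\nabla w|^2$ in \eqref{e:mbL} affects the effective strength. In case (L) take $N=1$, $b_1=1/4$, $b_2=1$, and $\Psi=\alpha(y_1)|\xi|^2$, where $\alpha$ is $1$-periodic and takes two values $0<\alpha_1<\alpha_2$ on sets of positive measure. The weak phase alone has strength $\sigma_1=\varsigma\sqrt{\alpha_1}$ \cite{CFI16}. For $\sigma>0$, Young's inequality bounds the integrand in \eqref{e:mbL} from below by
\[
\sigma\partial_1u-\frac{\sigma^2}{4\alpha}+|\nabla w|^2+\frac14\Big(1-\frac{\sigma^2}{\varsigma^2\alpha}\Big)w^2 .
\]
If $\sigma=\sigma_1$, the Poincar\'e inequality on unit cells shows that the last two terms integrate to at least a positive multiple of $\int w^2$. Their integral thus stays nonnegative for some $\sigma>\sigma_1$, and $\Ph^\infty(e_1)\ge\sigma>\sigma_1$.
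\end{remark}

\section{Properties of the homogenised integrands}
In this section and the next the medium is fixed and admissible.

\begin{lemma}\label{l:cell}
Let $A_1,\dots,A_k\subset A$ be pairwise disjoint open sets and $\eta\in(0,1)$. Then:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\mb(\xi,A)\le\sum_i\mb(\xi,A_i)+\Lambda(1+|\xi|^q)|A\setminus\bigcup_iA_i|$;
\item $\mb(\xi+\xi',A)\le(1+\eta)\mb(\xi,A)+(\eta+C_\eta|\xi'|^q)|A|$;
\item $\ms(x,\zeta,\nu;A)\le\sum_i\ms(x,\zeta,\nu;A_i)+C|\{y\in A\setminus\bigcup_iA_i:\dist(y,\Pi_x^\nu)<2\}|$, and in particular $0\le X_r\le C$;
\item $X_r(x,\zeta',\nu)\le X_r(x,\zeta,\nu)+C\eta+C_\eta|\zeta'-\zeta|^q/|\zeta|^q$ for $\zeta\ne0$;
\item there are $c_0,C_0>0$ such that, if $t\in(0,1)$, $tr\ge C_0$, $|x-x'|\le c_0tr$, and $|R_\nu-R_{\nu'}|\le c_0t$, then
\[
X_{(1+t)r}(x',\zeta,\nu')\le X_r(x,\zeta,\nu)+Ct .
\]
\end{enumerate}
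\end{lemma}
\begin{proof}
For (i) and (iii), extend the competitors on the sets $A_i$ by the boundary datum, and use \ref{P1} or \eqref{e:cut}. For (ii), add $\ell_{\xi'}$ to $u$ and use \ref{P2}. For (iv), replace $u$ by $u+|\zeta|^{-2}(\zeta\cdot u)(\zeta'-\zeta)$ and use \eqref{e:Pinf} and $X_r\le C$.

To prove (v), set $Q:=Q_r^\nu(x)$, $Q_*:=Q^\nu_{(1+t/2)r}(x)$, and $Q':=Q^{\nu'}_{(1+t)r}(x')$. If $c_0$ is small, then $Q^{\nu'}_r(x')\subset Q_*\subset Q'$, $\dist(Q_*,\partial Q')\ge tr/8$, and $|(y-x)\cdot\nu-(y-x')\cdot\nu'|\le tr$ on $Q'$. Extend a competitor on $Q$ by $U^1_{x,\zeta,\nu}$ on $Q_*\setminus Q$ and by $U^1_{x',\zeta,\nu'}$ on $Q'\setminus Q_*$. This costs at most $Ctr^{n-1}$. The two data agree near every point of $\partial Q_*$ outside
\[
\Sigma:=\partial Q_*\cap\{|(y-x)\cdot\nu|\le tr+2\}.
\]
Cut along $\Sigma$, with $\eps=1$. For $C_0$ large this gives a competitor on $Q'$, at a further cost of at most $Ctr^{n-1}$ by \eqref{e:cut}.
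\end{proof}

Passing to the limit in (ii)--(v) gives the following.

\begin{proposition}\label{p:cont}
If \eqref{e:Hb} and \eqref{e:Hs} hold, then $\Ph$ is continuous, and $\gh$ is bounded by $C$ and continuous on each of the sets $(\R^N\setminus\{0\})\times\hat\Sf^{n-1}_\pm$.
\end{proposition}

\section{Deterministic homogenisation}
\begin{theorem}[Deterministic homogenisation]\label{t:det}
Assume \textup{(S)} or \textup{(L)}. Let an admissible medium be given for which the limits \eqref{e:Hb} and \eqref{e:Hs} exist and are independent of $R$ and $x$. Then all the conclusions of Theorem \ref{t:main} hold for this medium.
\end{theorem}

These hypotheses are in force throughout the section. We use the localisation method, and begin with the versions of De Giorgi's truncation and of the fundamental estimate that we need (cf.\ \cite{AlFoc,BMZ,CFZ}).

\begin{lemma}\label{l:trunc}
Given $(u,v)\in\cW(A)$, $\beta>0$, and $M\in\N$, there is $s\in\{\beta,3\beta,\dots,3^{M-1}\beta\}$ with
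\[
F_\eps(T_s(u),v,A)\le(1+C/M)F_\eps(u,v,A)+C|A\cap\{|u|>\beta\}| .
\]
\end{lemma}
\begin{proof}
On $\{s<|u|<3s\}$ we have $\Psi(\cdot,\nabla T_s(u))\le\Lambda^2\Psi(\cdot,\nabla u)+C$, and on $\{|u|\ge3s\}$ we have $\Psi(\cdot,\nabla T_s(u))\le\Lambda$. Among the $M$ disjoint sets $\{s<|u|<3s\}$ choose the one with least energy.
\end{proof}

\begin{lemma}\label{l:glue}
Let $A',A,B\in\cA$ with $A'\subset\subset A$, and let $\eps_j\to0$. Let $(u_j,v_j)\in\cW(A)$ and $(u_j',v_j')\in\cW(B)$ have bounded energies, with $u_j-u_j'\to0$ in $L^q(A\cap B)$. Then there are $(\hat u_j,\hat v_j)\in\cW(A'\cup B)$, equal to $(u'_j,v'_j)$ outside a compact subset of $A$, such that $\hat u_j$ is a pointwise convex combination of $u_j$ and $u'_j$ and
\[
F_{\eps_j}(\hat u_j,\hat v_j,A'\cup B)\le F_{\eps_j}(u_j,v_j,A)+F_{\eps_j}(u'_j,v'_j,B)+o(1).
\]
\end{lemma}
\begin{proof}
Take open sets $A'\subset\subset A_0\subset\subset\dots\subset\subset A_{3M}$ inside a fixed compact subset of $A$, and cut-off functions $\varphi_i$ between $A_{i-1}$ and $A_i$. For $i\in\{2,5,\dots,3M-1\}$ set
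\[
\hat u_j:=\varphi_iu_j+(1-\varphi_i)u'_j,\qquad\hat d_j:=(\varphi_{i+1}d_j)\vee((1-\varphi_{i-1})d'_j).
\]
Outside $L_i:=B\cap A_{i+1}\setminus A_{i-2}$ this is one of the two given pairs. Moreover $\hat v_j\le v_j$ where $\varphi_i>0$, and $\hat v_j\le v_j'$ where $\varphi_i<1$. Since $a_\eps$ is nondecreasing,
\[
F_{\eps_j}(\hat u_j,\hat v_j,L_i)\le C\big(E_{\eps_j}(u_j,v_j,L_i)+E_{\eps_j}(u'_j,v'_j,L_i)+|L_i|\big)+K\int_{L_i}\big(|u_j-u'_j|^q+\eps_j^{q-1}\big)\dd x,
\]
where $K$ depends on the cut-off functions. The sets $L_i$ are disjoint. Choose the best $i$, and let $M=M_j\to\infty$ slowly.
\end{proof}

Given $\eps_j\to0$, we denote by $F'(u,A)$ and $F''(u,A)$ the $\Gamma(L^1)$-liminf and $\Gamma(L^1)$-limsup of $F_{\eps_j}(\cdot,\cdot,A)$ at $(u,1)$. Since bounded energy forces $v_j\to1$, the $\Gamma$-limit is $+\infty$ if $v\neq1$. For $u\in BV$ we introduce the comparison functional
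\[
H(u,B):=\int_B|\nabla u|^{\bar q}\dd x+\varsigma|D^cu|(B)+\int_{J_u\cap B}g_0(|[u]|)\dd\Hn .
\]
Let $\cX$ be the vector space of those $u\in L^\infty_{\rm loc}\cap BV_{\rm loc}(\R^n,\R^N)$ for which $H(u,\cdot)$ is locally finite.

\begin{theorem}[The abstract $\Gamma$-limit]\label{t:abs}
Every sequence $\eps_j\to0$ has a subsequence along which
\[
\Fh(u,A):=\sup_{A'\subset\subset A}F'(u,A')=\sup_{A'\subset\subset A}F''(u,A')\qquad\text{for all }u\in L^1_{\rm loc},\ A\in\cA,
\]
and along which the analogous functional $\Eh$ for $E_\eps$ exists. The functional $\Fh(\cdot,A)$ is local, lower semicontinuous in $L^1_{\rm loc}(A)$, and invariant under addition of constants. Moreover:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item if $u\in L^\infty_{\rm loc}$, then $\Fh(u,\cdot)$ extends to a Borel measure;
\item if $u\in L^\infty(A,\R^N)$ and $F'(u,A)<\infty$, then $u\in BV(A,\R^N)$ and $H(u,A)\le C(F'(u,A)+|A|)$;
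\item if $u\in\cX$, then $\Fh(u,A)\le\Lambda(\Eh(u,A)+|A|)$, and
\[
\Eh(u,A)\le CH(u,A)\ \text{ in case \textup{(S)}},\qquad\Eh(u,A)\le C|Du|(A)\ \text{ in case \textup{(L)}};
\]
\item if $u,u'\in\cX$, then $\Fh(u+u',A)\le(1+\eta)\Fh(u,A)+\eta|A|+C_\eta\Eh(u',A)$.
\end{enumerate}
\end{theorem}

By \eqref{e:g0}, in both cases (iii) gives
\begin{equation}\label{e:ub}
\Eh(u,A)\le C(1+\|u\|_{L^\infty(A)})H(u,A).
\end{equation}

\begin{proof}
The existence of the subsequence follows from \cite[Theorem 16.9]{DM}, and the first properties are immediate.

(i) If $u$ is bounded on $A$, Lemma \ref{l:trunc} with $\beta>\|u\|_{L^\infty(A)}$ and a diagonal argument show that $F''(u,A)$ is attained along a sequence converging in $L^q(A)$. Lemma \ref{l:glue} then gives $F''(u,A'\cup B)\le F''(u,A)+F''(u,B)$. Hence $\Fh(u,\cdot)$ is subadditive. It is also superadditive and inner regular, so the De Giorgi--Letta criterion applies.

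(ii) By Fatou's lemma and slicing in the coordinate directions \cite[Section 3.11]{AFP}, it suffices to prove the estimate for $E_\eps$ on an interval $I\subset\R$. Let $Z_j$ be the saturated set of $v_j$. Along a subsequence realising the lower limit we may assume that $(u_j,v_j)\to(u,1)$ a.e., that $e_{\eps_j}\mathcal L^1$ converges weakly$^*$ to a measure $\mu$, and that $\one_{Z_j}\nabla u_j\rightharpoonup\sigma$ in $L^q(I)$. Then $\mu(I)$ and $\int_I|\sigma|^q$ are bounded by the limit of the energies. Let $w$ be $u$ minus a primitive of $\sigma$.

For $x<y$ put $\delta_j:=\max_{[x,y]}d_j$. By \eqref{e:young},
\[
3\int_x^ye_{\eps_j}\ge\delta_j^2-d_j(x)^2+\kappa(\delta_j)\int_{[x,y]\setminus Z_j}|\nabla u_j|\ge g_0\Big(\Big|\int_{[x,y]\setminus Z_j}\nabla u_j\Big|\Big)-d_j(x)^2 ,
\]
where the integrals over $[x,y]\setminus Z_j$ vanish if $\delta_j=0$. Hence $g_0(|w(y)-w(x)|)\le3\mu([x,y])$ for a.e.\ $x<y$. As $w$ is bounded, \eqref{e:g0} implies that $w\in BV(I,\R^N)$ and $|Dw|\ll\mu$. Shrinking $[x,y]$ to a point, we get $g_0(|[w](x)|)\le3\mu(\{x\})$ on $J_w$ and, by \eqref{e:g0} again, $\varsigma|Dw|(I\setminus J_w)\le3\mu(I)$. This proves the claim. In case (S), in particular, $w$ is a pure jump function and $\nabla u=\sigma$.

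(iii) The first inequality is clear. In case (L) let $u$ be smooth and $t>0$, and take $d_\eps:=\eps^{1/2}w$ with $w:=(|\nabla u|^2+t^2)^{1/4}$. Since $a_\eps(v_\eps)\le\varsigma^2/w^2$, we have $e_\eps\le(\varsigma^2+1)w^2+\eps^2|\nabla w|^2$. Letting $\eps\to0$ and $t\to0$ gives $\Eh(u,A)\le C\int_A|\nabla u|$. The general case follows by mollification.

In case (S) we use \cite[Theorem 1.1 and Corollary 2.1]{CFIden}. On a bounded Lipschitz set, every $u\in SBV$ with $\nabla u\in L^q$ and $g_0(|[u]|)\in L^1(\Hn\res J_u)$ is an $L^1$-limit of maps that are affine on each simplex of a locally finite decomposition of $\R^n$, with convergence of $H$. By lower semicontinuity and inner regularity we may assume that $u$ is such a map. Cutting $(u,1)$ along the union $\Sigma$ of the faces gives
\[
\Eh(u,\cdot)\le|\nabla u|^q\Ln+C\Hn\res\Sigma .
\]
It remains to bound the density on $\Sigma$. For $\Hn$-a.e.\ $x_0\in\Sigma$, in a small cube $Q=Q^\nu_\rho(x_0)$ we can write $u=u_0+z\one_{\{t>0\}}$, where $t=(x-x_0)\cdot\nu$, $u_0$ is Lipschitz, and $z$ is affine. Let $s:=\sup_Q|z|$, which we may assume to be positive. Fix $\delta\in(0,1)$, put $L:=f(1-\delta)s\delta^{1-q'}$, and define
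\[
u_\eps:=u_0+z\,\phi\Big(\frac t{\eps L}\Big),\qquad d_\eps:=\delta\,\phi\Big(1-\frac{\dist(t,[0,\eps L])}{\eps\delta^{2-q'}}\Big).
\]
We have $f^q(1-\delta)s^qL^{1-q}=\delta^{q'}L=\delta f(1-\delta)s$, and the two transitions of $d_\eps$ cost at most $C\delta^2$ per unit area. Hence
\[
\Eh(u,Q)\le C\big(\delta^2+\delta f(1-\delta)s\big)\rho^{n-1}+O(\rho^n),
\]
with a remainder independent of $\delta$. Optimising in $\delta$ and letting $\rho\to0$ bounds the density at $x_0$ by $Cg_0(|[u](x_0)|)$.

(iv) Given recovery sequences $(u_j,v_j)$ for $F$ and $(u'_j,v'_j)$ for $E$, test with $(u_j+u'_j,v_j\wedge v'_j)$ and use \ref{P2}.
\end{proof}

We fix such a subsequence from now on. Lemma \ref{l:glue} and the $L^q$ recovery sequences found in (i) allow us to impose boundary values as follows. Let $R\subset\subset R'$ be rectangles, let $u\in\cX$, and let $(u^0_j,v^0_j)\in\cW(R')$ have bounded energy, with $u_j^0\to u$ in $L^q(R'\setminus\overline R)$. Then there are $(u_j,v_j)\in\cW(R')$, equal to $(u_j^0,v_j^0)$ near $\partial R'$, such that $u_j\to u$ in $L^q(R')$ and
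\begin{equation}\label{e:bc}
\limsup_jF_{\eps_j}(u_j,v_j,R')\le\Fh(u,R')+\limsup_jF_{\eps_j}(u_j^0,v_j^0,R'\setminus\overline R).
\end{equation}

\subsection{Identification of the volume term}
\begin{proposition}[Homogenised volume integrand]\label{p:vol}
For every $u\in\cX$ we have $\frac{\mathrm d\Fh(u,\cdot)}{\mathrm d\Ln}=\Ph(\nabla u)$ almost everywhere.
\end{proposition}

The lower bound requires one lemma for each regime. In case (S) we use a maximal function argument in the spirit of \cite{Kri,CFI25}.

\begin{lemma}\label{l:volS}
In case \textup{(S)}, $F'(\ell_\xi,Q)\ge\Ph(\xi)|Q|$ for every cube $Q$.
\end{lemma}
\begin{proof}
Let $(u_j,v_j)\to(\ell_\xi,1)$ in $L^1(Q)$. Passing to a subsequence, we may assume that the energies converge to a finite limit. In this proof constants may depend on $\xi$, $Q$, and the energy bound. Choose $\beta_j\to0$ so slowly that, with $\delta_j:=\beta_j^{1/4}$, both $|\{|u_j-\ell_\xi|\ge\beta_j\}|$ and $|\{d_j\ge\delta_j/2\}|$ tend to $0$. Set
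\[
y_j:=\phi(2-2d_j/\delta_j)\,\phi(\dist(\cdot,\partial Q)/\beta_j)\,T_{\beta_j}(u_j-\ell_\xi)\in W^{1,q}_0\cap L^\infty(Q,\R^N).
\]
By \eqref{e:young}, $|\{d_j<\delta_j\}\setminus Z_j|\le C\kappa(\delta_j)^{-q'}\to0$. Hence $O_j:=Z_j\cap\{y_j=u_j-\ell_\xi\}$ satisfies $|Q\setminus O_j|\to0$. Moreover $|\nabla y_j|\le p_j+r_j$ on $Q$, where
\[
p_j:=|\nabla u_j|\one_{Z_j}+|\xi|+3,\qquad r_j:=|\nabla u_j|\one_{\{d_j<\delta_j\}\setminus Z_j}+6\beta_j\delta_j^{-1}|\nabla v_j|\one_{\{d_j>\delta_j/2\}} .
\]
The sequence $(p_j)$ is bounded in $L^q$, and $\|r_j\|_{L^1}\le C(\kappa(\delta_j)^{-1}+\beta_j\delta_j^{-2})\to0$ by \eqref{e:young}.

Extend these functions by zero, and let $\cM$ be the Hardy--Littlewood maximal operator. Fix $M\in\N$. Since $\sum_i2^{iq}|\{\cM p_j>2^{i-1}\}|\le C\|p_j\|^q_{L^q}$, there is $\lambda_j\in\{2,4,\dots,2^M\}$ with $\lambda_j^q|\{\cM p_j>\lambda_j/2\}|\le C/M$. Set $B_j:=\{\cM|\nabla y_j|>\lambda_j\}$. The weak $L^1$ estimate for $\cM r_j$ gives
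\[
\limsup_j\lambda_j^q|B_j|\le C/M .
\]
By Lipschitz truncation \cite[Theorem 2.3]{DMS} there is $\tilde y_j\in W_0^{1,\infty}(Q,\R^N)$ with $|\nabla\tilde y_j|\le C\lambda_j$ and $\tilde y_j=y_j$ a.e.\ outside $B_j$. Since $a_{\eps_j}(v_j)=1$ on $O_j$,
\[
\eps_j^n\mb(\xi,Q/\eps_j)\le\int_Q\Psi(\tfrac x{\eps_j},\xi+\nabla\tilde y_j)\dd x\le F_{\eps_j}(u_j,v_j,Q)+C\lambda_j^q\big(|B_j|+|Q\setminus O_j|\big).
\]
Let $j\to\infty$, using \eqref{e:Hb}, and then let $M\to\infty$.
\end{proof}

In case (L) we need an estimate which is uniform in $\xi$, because it will also serve for the Cantor term.

\begin{lemma}\label{l:volL}
In case \textup{(L)}, for every $\eta\in(0,1)$ there is $\beta>0$ with the following property. If $R$ is a rectangle, $\ell$ is affine with $\nabla\ell=\xi$ and $|\ell|<\beta$ on $\overline R$, and $u\in\cX$, then
\[
\Ph(\xi)|R|\le(1+C\eta)\Fh(u,R)+C\int_{\partial R}|u-\ell|\dd\Hn+C|R\cap\{|u|\ge\beta\}|,
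\]
where the boundary integral involves the inner trace of $u$.
\end{lemma}
\begin{proof}
Let $\bar u:=u$ in $R$ and $\bar u:=\ell$ outside $R$. By Theorem \ref{t:abs}(iii),
\[
\Fh(\bar u,\overline R)\le\Fh(u,R)+C\int_{\partial R}|u-\ell|\dd\Hn.
\]
Take a rectangle $R'\supset\supset R$ on whose closure $|\ell|<\beta$. Apply \eqref{e:bc} with the datum $(\ell,1)$, and then Lemma \ref{l:trunc} with $M=\lceil1/\eta\rceil$. We obtain $(u_j,v_j)$, equal to $(\ell,1)$ near $\partial R'$, with $|u_j|\le3^M\beta$ and
\[
\limsup_jF_{\eps_j}(u_j,v_j,R')\le(1+C\eta)\Fh(\bar u,R')+C(1+|\xi|^2)|R'\setminus R|+C|R\cap\{|u|\ge\beta\}| .
\]
Choose $\delta=\delta(\eta)$ with $\varsigma^2\le(1+\eta)\kappa(\delta)^2$, and set
\[
\tilde u_j:=\phi(2-2d_j/\delta)u_j,\qquad w_j:=\eps_j^{-1/2}(d_j\wedge\delta),\qquad\alpha_j:=1\wedge\varsigma^2w_j^{-2}.
\]
On $\{d_j<\delta\}$ we have $\alpha_j\le(1+\eta)a_{\eps_j}(v_j)$. Moreover $\tilde u_j=u_j$ on $\{d_j\le\delta/2\}$ and $\tilde u_j=0$ on $\{d_j\ge\delta\}$. On the remaining layer $\alpha_j\le4\varsigma^2\eps_j\delta^{-2}$. By \eqref{e:PP}, $\Psi(y,t\xi')\le(1+C\eta)\Psi(y,\xi')+C_\eta$ for all $\xi'$ and $t\in[0,1]$. On the layer, \ref{P2} therefore gives
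\[
\alpha_j\Psi(\tfrac x{\eps_j},\nabla\tilde u_j)\le(1+C\eta)a_{\eps_j}(v_j)\Psi(\tfrac x{\eps_j},\nabla u_j)+C_\eta+C_\eta9^M\beta^2\delta^{-4}\eps_j|\nabla v_j|^2 .
\]
We fix $\beta=\beta(\eta)$ so that $C_\eta9^M\beta^2\delta^{-4}\le\eta$. Up to an additive constant in the first component, $(\eps_j^{-1}\tilde u_j(\eps_j\,\cdot),w_j(\eps_j\,\cdot))$ is admissible in \eqref{e:mbL}. Hence
\[
\eps_j^n\mb(\xi,R'/\eps_j)\le(1+C\eta)F_{\eps_j}(u_j,v_j,R')+C_\eta|\{d_j>\delta/2\}| .
\]
The last term vanishes as $j\to\infty$. We conclude by \eqref{e:Hb}, letting $R'$ decrease to $\overline R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:vol}]
\emph{Step 1: upper bound.} Split a cube $Q$ of side $\rho$ into $k^n$ equal cubes $Q_i$, and take almost minimisers for $\mb(\xi,Q_i/\eps)$. Together they define a pair $(z,w)$ on $Q/\eps$, where $w:=0$ in case (S). Set
\[
u_\eps:=\eps z(\cdot/\eps),\qquad v_\eps:=0\vee(1-\eps^{1/2}w(\cdot/\eps)).
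\]
In case (L) we have $a_\eps(v_\eps)\le1\wedge\varsigma^2w^{-2}(\cdot/\eps)$. So in both cases $\limsup_\eps F_\eps(u_\eps,v_\eps,Q)\le\Ph(\xi)|Q|$. The integrand of the cell problem is bounded below by $c|\nabla z|-C$. Hence the Poincar\'e inequality on each $Q_i$ gives
\[
\limsup_\eps\|u_\eps-\ell_\xi\|_{L^1(Q)}\le C(1+\Ph(\xi))|Q|\rho/k.
\]
Letting $k\to\infty$ we get $\Fh(\ell_\xi,Q)\le\Ph(\xi)|Q|$.

For a.e.\ $x$, setting $\xi:=\nabla u(x)$ and $Q_\rho:=Q_\rho^{e_n}(x)$, we have $H(u-\ell_\xi,Q_\rho)=o(\rho^n)$. By \eqref{e:ub},
\begin{equation}\label{e:small}
\Eh(\pm(u-\ell_\xi),Q_\rho)=o(\rho^n).
\end{equation}
Theorem \ref{t:abs}(iv), applied to $\ell_\xi+(u-\ell_\xi)$, bounds the density at $x$ by $\Ph(\xi)$.

\emph{Step 2: lower bound.} In case (S), Lemma \ref{l:volS} gives $\Fh(\ell_\xi,Q_\rho)\ge\Ph(\xi)\rho^n$. We conclude by \eqref{e:small} and Theorem \ref{t:abs}(iv), applied to $u+(\ell_\xi-u)$.

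In case (L), subtracting a constant we may assume that $u$ has approximate limit $0$ at $x$. Let $\ell(y):=\xi(y-x)$. For a.e.\ $x$ we have $\|u-\ell\|_{L^1(Q_\rho)}=o(\rho^{n+1})$ by \cite[Theorem 3.83]{AFP}. Hence $|Q_\rho\cap\{|u|\ge\beta\}|=o(\rho^n)$ and, by Fubini's theorem, $\int_{\partial Q_\rho}|u-\ell|\dd\Hn=o(\rho^n)$ along a sequence $\rho\to0$. Lemma \ref{l:volL} gives the claim.
\end{proof}

\subsection{Identification of the surface term}
\begin{proposition}[Homogenised surface integrand]\label{p:surf}
For every $u\in\cX$ we have $\Fh(u,\cdot)\res J_u=\gh([u],\nu_u)\Hn\res J_u$.
\end{proposition}

The main step is the following lemma, which passes from $F_\eps$ to the untruncated functional $S_\eps$.

\begin{lemma}[Removal of the truncation]\label{l:key}
Assume \textup{(S)}. For every $\eta\in(0,1)$ and $\zeta\neq0$ there is $K\ge1$ with the following property. Let $\eps<1/K$, let $A,A'\in\cA$ satisfy $A+B_{K\eps}\subset A'$, and let $(u,v)\in\cW(A')$. Then there is $(\tilde u,\tilde v)\in\cW(A)$ such that
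\[
S_\eps(\tilde u,\tilde v,A)\le(1+C\eta)F_\eps(u,v,A')+K|A'| .
\]
Moreover $(\tilde u,\tilde v)=(u,v)$ on every open set $O\subset A$ such that $(u,v)\equiv(0,1)$ or $(u,v)\equiv(\zeta,1)$ on $O+B_{K\eps}$.
\end{lemma}
\begin{proof}
\emph{Step 1: choice of a level.} Let $M:=\lceil1/\eta\rceil$. The function $t\mapsto tf(1-t)$ is continuous and diverges at $0$, so it attains its minimum on every interval $(0,t_0]$. Taking such minimum points, we find $\frac12>\delta_1>\dots>\delta_M>0$ with
\[
\kappa(\delta_i)=\delta_if(1-\delta_i),\qquad\delta_{i+1}\le\delta_i/2,\qquad\kappa(\delta_{i+1})\ge2\kappa(\delta_i),\qquad\sqrt N\,\frac{\delta_1^2}{\kappa(\delta_1)}<|\zeta| .
\]
These numbers do not depend on $\eps$ or $(u,v)$, and $f(1-\delta_{i+1})\ge4f(1-\delta_i)$. We take $K$ so large that $K>\delta_i^{2-q'}$ for all $i$, and that $\eps^{q-1}f^q(1-\delta_M)\le1$ for $\eps<1/K$. Define on $A'$
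\[
h_i:=\frac{\delta_i^{q'}}\eps\one_{\{d>\delta_i/2\}}+\eps^{q-1}|\nabla v|^q\one_{\{\delta_i/2<d<\delta_i\}}+\Big(\eps^{q-1}f^q(1-\delta_i)|\nabla u|^q+\kappa(\delta_i)|\nabla u|\Big)\one_{\{d<\delta_i\}} .
\]
The layers $\{\delta_i/2<d<\delta_i\}$ are disjoint. The other sums over $i$ are geometric, and are bounded by twice their largest term:
\[
\sum_{\delta_i<2d}\delta_i^{q'}\le Cd^{q'},\qquad\sum_{\delta_i>d}\eps^{q-1}f^q(1-\delta_i)\le2a_\eps(v),\qquad\sum_{\delta_i>d}\kappa(\delta_i)\le2\kappa(d\vee\delta_M).
\]
Outside the saturated set $Z$ we have $\kappa(d)|\nabla u|\le e_\eps$ by \eqref{e:young}. On $Z$ we have $\kappa(\delta_M)|\nabla u|\le e_\eps+\kappa(\delta_M)^{q'}$. Hence $\sum_ih_i\le Ce_\eps+2\kappa(\delta_M)^{q'}$, and for some $i$
\begin{equation}\label{e:err}
\mathcal E:=\int_{A'}h_i\dd x\le C\eta E_\eps(u,v,A')+2\kappa(\delta_M)^{q'}|A'| .
\end{equation}
Fix this $i$, write $\delta:=\delta_i$ and $h:=h_i$, and define a height and a length by
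\[
s:=\frac\delta{f(1-\delta)}=\frac{\delta^2}{\kappa(\delta)},\qquad\lambda:=\eps\delta^{2-q'}<K\eps .
\]
They are chosen so that
\begin{equation}\label{e:rel}
\frac{\delta^2}s=\kappa(\delta),\qquad\frac\delta s=f(1-\delta),\qquad\lambda\frac{\delta^{q'}}\eps=\delta^2,\qquad\eps^{q-1}\frac{\delta^q}{\lambda^q}=\frac{\delta^{q'}}\eps .
\end{equation}

\emph{Step 2: a partition of the slightly damaged region.} By Young's inequality, $\delta|\nabla v|\le h$ on $\{\delta/2<d<\delta\}$. The coarea formula thus gives $t\in(\delta/2,\delta)$ such that $G:=\{d<t\}$ satisfies $\delta^2\operatorname{Per}(G,A')\le2\mathcal E$. Let $G^{(1)}\subset A'$ be the set of density points of $G$. The coarea formula for the components $u^1,\dots,u^N$ gives $t_1,\dots,t_N\in(0,s)$ such that the sets $\{u^\alpha>t_\alpha+ls\}$ have finite perimeter in $A'$ and
\[
\sum_{l\in\Z}\Hn\big(G^{(1)}\cap\partial^*\{u^\alpha>t_\alpha+ls\}\big)\le\frac1s\int_G|\nabla u|\dd x\le\frac{\mathcal E}{\delta^2}.
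\]
Let $(Y_k)_k$ be the corresponding partition of $\R^N$ into half-open cubes of side $s$, and set $G_k:=G\cap u^{-1}(Y_k)$. Up to $\Hn$-null sets, each $\partial^*G_k\cap A'$ lies in the union of $\partial^*G$ and of the sets in the last display. A point belongs to at most two of the sets $\partial^*G_k$. Therefore
\begin{equation}\label{e:per}
\delta^2\sum_k\operatorname{Per}(G_k,A')\le C\mathcal E .
\end{equation}
On $A$ let $\chi_k$ be the convolution of $\one_{G_k}$ with a standard mollifier supported in $B_\lambda$. Then
\[
\sum_k\chi_k\le1,\qquad|\nabla\chi_k|\le C/\lambda,\qquad\|\chi_k-\one_{G_k}\|_{L^1(A)}\le\lambda\operatorname{Per}(G_k,A').
\]
Define the bad set
\[
B:=A\setminus\bigcup_k\big(G_k\cap\{\chi_k>3/4\}\cap\{d\le\delta/2\}\big).
\]
Since $\{d\le\delta/2\}\subset G$, we have $|B|\le|\{d>\delta/2\}|+4\lambda\sum_k\operatorname{Per}(G_k,A')$. By \eqref{e:rel} and \eqref{e:per},
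\begin{equation}\label{e:bad}
\frac{\delta^{q'}}\eps|B|\le C\mathcal E .
\end{equation}

\emph{Step 3: construction.} The cubes $Y_k$ have diameter $\sqrt Ns<|\zeta|$. We can thus choose $c_k\in Y_k$ with $c_k=0$ if $0\in Y_k$ and $c_k=\zeta$ if $\zeta\in Y_k$. Set
\[
\theta_k:=0\vee\min\Big\{2,\ 8\chi_k-4,\ 3-\frac{|u-c_k|}{\sqrt Ns},\ 4-\frac{4d}\delta\Big\},\qquad\theta:=\sum_k\theta_k .
\]
On $\{\theta_k>0\}$ we have $\chi_k>1/2$, $|u-c_k|<3\sqrt Ns$, and $d<\delta$. In particular these sets are pairwise disjoint. Only finitely many of them are nonempty, because $\chi_k>1/2$ at some point forces $|G_k|\ge c\lambda^n$. So
\[
\tilde u:=u-\sum_k(\theta_k\wedge1)(u-c_k),\qquad\tilde d:=d\vee\big(\delta\,\phi(2-\theta)\big)
\]
defines a pair $(\tilde u,\tilde v)\in\cW(A)$. On a set $O$ as in the statement, for one $k$ we have $u=c_k$, $\chi_k=1$, and $\theta_k=2$. The pair is therefore unchanged there.

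\emph{Step 4: energy estimate.} On $A\setminus B$ we have $\theta=2$. Almost everywhere on $\{0<\theta_k<2\}$, the gradient of $\theta$ equals that of an entry attaining the minimum. If this entry is $8\chi_k-4$, then $1/2<\chi_k<3/4$, so the point lies in $B$. If it is the last entry, then $\delta/2<d<\delta$. Hence
\[
|\nabla\theta|\le C\Big(\frac1\lambda\one_B+\frac{|\nabla u|}s\one_{\{d<\delta\}}+\frac{|\nabla v|}\delta\one_{\{\delta/2<d<\delta\}}\Big),
\]
and \eqref{e:rel} and \eqref{e:bad} yield
\begin{equation}\label{e:theta}
\int_A\eps^{q-1}\delta^q|\nabla\theta|^q\dd x\le C\mathcal E .
\end{equation}
Since $\tilde d^{q'}\le d^{q'}+\delta^{q'}\one_B$ and $|\nabla\tilde d|^q\le|\nabla d|^q+\delta^q|\nabla\theta|^q$, it follows that
\[
\cD_\eps(\tilde v,A)\le\cD_\eps(v,A)+C\mathcal E .
\]
For the elastic term we distinguish three regions.
\begin{itemize}[leftmargin=*]
\item On $\{d\ge\delta\}$ we have $(\tilde u,\tilde v)=(u,v)$. By the choice of $K$, $\eps^{q-1}f^q(v)=a_\eps(v)$ there.
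\item On $\{\theta\ge1\}$ the map $\tilde u$ takes finitely many values. So $\nabla\tilde u=0$ a.e.\ and the integrand vanishes.
\item On $\{\theta<1\}\cap\{d<\delta\}$ we have $\tilde d=\delta$ and $|\nabla\tilde u|\le|\nabla u|+Cs|\nabla\theta|$. By \eqref{e:rel} the integrand is at most $C(h+\eps^{q-1}\delta^q|\nabla\theta|^q)$.
\end{itemize}
Using \eqref{e:theta} once more, we arrive at
\[
S_\eps(\tilde u,\tilde v,A)\le\int_Aa_\eps(v)\Psi_\infty(\tfrac x\eps,\nabla u)\dd x+\cD_\eps(v,A)+C\mathcal E .
\]
The claim follows from \eqref{e:PP} and \eqref{e:err}, after enlarging $K$.
\end{proof}

\begin{lemma}\label{l:flat}
Assume \textup{(S)} or \textup{(L)}. For every $\eta\in(0,1)$ and $\zeta\ne0$ there is $K$ such that, for every cube $Q_\rho=Q^\nu_\rho(x)$ and every $w\in\cX$ with $w=u_{x,\zeta,\nu}$ outside $Q_\rho$,
\begin{align}
\Fh(u_{x,\zeta,\nu},Q_\rho)&\le(1+C\eta)\gh(\zeta,\nu)\rho^{n-1}+K\rho^n,\label{e:J+}\\
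\gh(\zeta,\nu)\rho^{n-1}&\le(1+C\eta)\Fh(w,\overline{Q_\rho})+K\rho^n.\label{e:J-}
\end{align}
\end{lemma}
\begin{proof}
Write $U^\eps:=U^\eps_{x,\zeta,\nu}$ and $\Pi:=\Pi_x^\nu$. Let $y\in\Pi$ and $r>0$. By \eqref{e:scal} and \eqref{e:Hs}, the infimum of $S_\eps$ on $Q^\nu_r(y)$ with boundary datum $U^\eps$ tends to $\gh(\zeta,\nu)r^{n-1}$ as $\eps\to0$.

To prove \eqref{e:J+}, tile $\Pi\cap Q_\rho$ by $k^{n-1}$ such cubes of side $\rho/k$. Take almost minimisers in them, and $U^\eps$ elsewhere. The energy $S_\eps$ of this pair in $Q_\rho$ tends to $\gh(\zeta,\nu)\rho^{n-1}$. By \eqref{e:PP}, $F_\eps\le(1+\eta)S_\eps+C_\eta\rho^n$ on $Q_\rho$. Apply Lemma \ref{l:trunc} with $\beta=|\zeta|$ and $M=\lceil1/\eta\rceil$. The resulting maps are bounded by $3^M|\zeta|$, and for small $\eps$ they coincide with $u_{x,\zeta,\nu}$ outside the small cubes. Their $L^1$-distance from $u_{x,\zeta,\nu}$ is thus at most $2\cdot3^M|\zeta|\rho^n/k$. Letting $k\to\infty$ gives \eqref{e:J+}.

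To prove \eqref{e:J-}, fix $\rho<\rho_1<\rho_2<\rho_3$. By \eqref{e:bc} and \eqref{e:cut} there are pairs $(u_j,v_j)$, equal to $U^{\eps_j}$ outside $Q_{\rho_1}$, with
\[
\limsup_jF_{\eps_j}(u_j,v_j,Q_{\rho_3})\le\Fh(w,Q_{\rho_1})+C(\rho_3^{n-1}-\rho^{n-1})+C\rho_3^n .
\]
It is enough to find pairs $(\tilde u_j,\tilde v_j)$, equal to $U^{\eps_j}$ near $\partial Q_{\rho_3}$, such that
\begin{equation}\label{e:goal}
S_{\eps_j}(\tilde u_j,\tilde v_j,Q_{\rho_3})\le(1+C\eta)F_{\eps_j}(u_j,v_j,Q_{\rho_3})+K\rho_3^n+C(\rho_3^{n-1}-\rho^{n-1})+o(1).
\end{equation}
Then \eqref{e:J-} follows on letting $j\to\infty$ and $\rho_3\to\rho$.

In case (S), apply Lemma \ref{l:key} with $A=Q_{\rho_2}$ and $A'=Q_{\rho_3}$, and extend the result by $U^{\eps_j}$ outside $Q_{\rho_2}$. For large $j$ the two definitions agree near every point of $\partial Q_{\rho_2}$ outside
\[
\Sigma_j:=\partial Q_{\rho_2}\cap\{\dist(\cdot,\Pi)\le(K+2)\eps_j\}.
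\]
The $2\eps_j$-neighbourhood of $\Sigma_j$ has measure $O(\eps_j^2)$. Cutting along $\Sigma_j$ thus costs $O(\eps_j)$, and gives \eqref{e:goal}.

In case (L), let $\varphi$ be a cut-off function between $Q_{\rho_1}$ and $Q_{\rho_2}$, and take $\tilde u_j:=u_j$ and $\tilde d_j:=d_j\vee(\varsigma\eps_j^{1/2}\varphi)$ (cf.\ \cite{CFI24}). In $Q_{\rho_1}$ we have $\eps_jf^2(\tilde v_j)\le a_{\eps_j}(v_j)$. Outside $Q_{\rho_1}$ the elastic term vanishes, because $\tilde v_j=0$ wherever $\nabla u_j\ne0$. Finally $\cD_{\eps_j}$ increases by at most $C\rho_3^n+o(1)$, and \eqref{e:goal} follows from \eqref{e:PP}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:surf}]
We argue directly on $\Fh$, as in the global method of \cite{BFM}. In this proof constants may depend on local bounds for $u$. By \eqref{e:ub}, $\Fh(u,\cdot)\res J_u=\vartheta\,\Hn\res J_u$ for some function $\vartheta$. For $x\in J_u$ set
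\[
Q_\rho(x):=Q_\rho^{\nu_u(x)}(x),\qquad u_x:=u^-(x)+u_{x,[u](x),\nu_u(x)},\qquad g(x):=\gh([u](x),\nu_u(x)).
\]
Then $\|u-u_x\|_{L^1(Q_\rho(x))}=o(\rho^n)$. By Fubini's theorem and the concavity of $g_0$, there is a sequence of radii $\rho\to0$ along which
\begin{equation}\label{e:radii}
|Du|(\partial Q_\rho(x))=0,\qquad\int_{\partial Q_\rho(x)}g_0(|u-u_x|)\dd\Hn=o(\rho^{n-1}).
\end{equation}

\emph{Step 1: $\vartheta\ge g$.} By the rectifiability of $J_u$, we have $\rho^{1-n}\Fh(u,Q_\rho(x))\to\vartheta(x)$ for $\Hn$-a.e.\ $x\in J_u$. Let $w:=u$ in $Q_\rho(x)$ and $w:=u_x$ outside. By \eqref{e:ub} and \eqref{e:radii},
\[
\Fh(w,\overline{Q_\rho(x)})\le\Fh(u,Q_\rho(x))+o(\rho^{n-1}).
\]
Apply \eqref{e:J-} to $w-u^-(x)$, divide by $\rho^{n-1}$, and let $\rho\to0$ and then $\eta\to0$.

\emph{Step 2: $\vartheta\le g$.} Let $\Gamma\subset J_u$ be compact with $\Hn(\Gamma)<\infty$, let $A\in\cA$ contain $\Gamma$, and let $t>0$. By \eqref{e:J+}, \eqref{e:radii}, and rectifiability, $\Hn$-a.e.\ $x\in\Gamma$ is the centre of arbitrarily small cubes $Q=Q_\rho(x)\subset\subset A$, with $\rho<t$ and $|Du|(\partial Q)=0$, such that
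\begin{gather*}
\rho^{n-1}\le2\Hn(\Gamma\cap Q),\qquad\int_{\partial Q}g_0(|u-u_x|)\dd\Hn\le t\rho^{n-1},\\
\Fh(u_x,Q)\le\int_{\Gamma\cap Q}g\dd\Hn+t\rho^{n-1}.
\end{gather*}
By Morse's covering theorem \cite[Theorem 1.147]{FL} there are finitely many such cubes $Q_i$, with centres $x_i$ and disjoint closures, for which $\Fh(u,\Gamma\setminus\bigcup_i\overline{Q_i})<t$. Let $u^t:=u_{x_i}$ in $Q_i$ and $u^t:=u$ elsewhere. Then $u^t\in\cX$, and $u^t\to u$ in $L^1(A)$ as $t\to0$ because $\sum_i|Q_i|\le2t\Hn(\Gamma)$. By locality and \eqref{e:ub},
\[
\Fh(u^t,A)\le\int_\Gamma g\dd\Hn+Ct\Hn(\Gamma)+\Fh(u,A\setminus\Gamma)+t .
\]
Lower semicontinuity gives $\Fh(u,\Gamma)\le\int_\Gamma g\dd\Hn$. Since $\Gamma$ is arbitrary, $\vartheta\le g$.
\end{proof}

\subsection{Identification of the Cantor term}
In case (S) the maps in $\cX$ have no Cantor part, so only case (L) remains.

\begin{proposition}[Homogenised Cantor integrand]\label{p:cantor}
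In case \textup{(L)}, for every $u\in\cX$
\[
\frac{\mathrm d\Fh(u,\cdot)}{\mathrm d|D^cu|}=\Ph^\infty\Big(\frac{\mathrm dD^cu}{\mathrm d|D^cu|}\Big)\qquad|D^cu|\text{-a.e.}
\]
\end{proposition}
\begin{proof}
\emph{Step 1: upper bound.} By Proposition \ref{p:vol}, locality, and inner regularity, $\Fh(w,A)=\int_A\Ph(\nabla w)\dd x$ whenever $w$ is locally Lipschitz in $A$. By lower semicontinuity $\Ph$ is quasiconvex, and by Theorem \ref{t:abs}(iii) it has at most linear growth. Hence it is Lipschitz, and $\Ph(t\xi)/t\to\Ph^\infty(\xi)$ when $\xi$ has rank one. The relaxation theorem of \cite{ADM} now gives, for all $A\in\cA$,
\[
\Fh(u,A)\le\int_A\Ph(\nabla u)\dd x+\int_A\Ph^\infty\Big(\frac{\mathrm dD^su}{\mathrm d|D^su|}\Big)\dd|D^su| .
\]

\emph{Step 2: lower bound.} By Alberti's theorem \cite{Alb}, at $|D^cu|$-a.e.\ $x$ the polar of $Du$ is $a\otimes\nu$ for unit vectors $a$ and $\nu$. Let $\vartheta$ be the density of $\Fh(u,\cdot)$ with respect to $|D^cu|$ at $x$. Choose coordinates in which $x=0$ and $\nu=e_n$. For $k\in\N$ set
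\[
R_\rho:=(-\tfrac{k\rho}2,\tfrac{k\rho}2)^{n-1}\times(-\tfrac\rho2,\tfrac\rho2),\qquad\mu(\rho):=|Du|(R_\rho).
\]
We use \cite[Proposition 3.92]{AFP} and the differentiation theorem along convex sets, whose exceptional set does not depend on the convex set \cite[Proposition 2.2]{ADM}. They allow us to assume that, for every $k$, as $\rho\to0$
\[
\frac{\Fh(u,R_\rho)}{\mu(\rho)}\to\vartheta,\qquad\frac{Du(R_\rho)}{\mu(\rho)}\to a\otimes e_n,\qquad\frac{\mu(\rho)}{\rho^n}\to\infty,\qquad\frac{\mu(\rho)}{\rho^{n-1}}\to0 .
\]
Fix $k$. By the third limit there is a sequence $\rho\to0$ with $\mu(\rho)\le2^n\mu(\rho/2)$, and we work along it. By the second limit, the derivative $D'u$ in the first $n-1$ variables satisfies $|D'u|(R_\rho)=o(\mu(\rho))$.

Let $\psi(y_n)$ be the mean of $u$ over the horizontal section of $R_\rho$ at height $y_n$. The total variation of $\psi$ is at most $\mu(\rho)(k\rho)^{1-n}$. By the Poincar\'e inequality on the sections, $\|u-\psi\|_{L^1(R_\rho)}=o(\rho\mu(\rho))$. So there is $r\in(\rho/2,\rho)$ with $\int_{\partial R_r}|u-\psi|\dd\Hn=o(\mu(\rho))$. Let $\ell$ be the affine function of $y_n$ that agrees with the inner traces of $\psi$ at $\pm r/2$, and let $\xi:=\nabla\ell$. On $R_r$, both $|\psi-\ell|$ and the oscillation of $\ell$ are at most $\mu(\rho)(k\rho)^{1-n}$, which tends to $0$. The lateral boundary of $R_r$ has area at most $Ck^{n-2}\rho^{n-1}$. Together with the divergence theorem this gives
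\[
\big|Du(R_r)-\xi|R_r|\big|\le\int_{\partial R_r}|u-\ell|\dd\Hn\le\Big(\frac Ck+o(1)\Big)\mu(r).
\]
Apply Lemma \ref{l:volL} to $u-\ell(0)$ and $\ell-\ell(0)$ on $R_r$, and divide by $\mu(r)$. Setting $t:=\mu(r)/|R_r|\to\infty$ and using that $\Ph$ is Lipschitz, we get
\[
\frac{\Ph(t\,a\otimes\nu)}t\le(1+C\eta)\frac{\Fh(u,R_r)}{\mu(r)}+\frac Ck+\frac Ct+o(1).
\]
Let $\rho\to0$, then $k\to\infty$ and $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:det}]
For $u\in\cX$ the measure $\Fh(u,\cdot)$ is absolutely continuous with respect to $\Ln+|Du|$. Propositions \ref{p:vol}, \ref{p:surf}, and \ref{p:cantor} therefore show that $\Fh=\Fhom$ on $\cX$. Applying Theorem \ref{t:abs}(ii) and (iii) to $\ell_\xi$ and $u_{0,\zeta,\nu}$, and recalling that $\gh\le C$, we obtain \eqref{e:growth}. Proposition \ref{p:surf} holds for either orientation of the jump set, which gives the symmetry of $\gh$.

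Let $A\in\cA_\infty$ and $u\in L^\infty(A,\R^N)$. If $u\notin BV(A,\R^N)$ or $H(u,A)=\infty$, then $F'(u,A)=\Fhom(u,A)=\infty$ by Theorem \ref{t:abs}(ii) and \eqref{e:growth}. Otherwise, local reflections and a partition of unity extend $u$ to an element of $\cX$ with $|Du|(\partial A)=0$. Then
\[
\Fhom(u,A)=\Fh(u,A)\le F'(u,A)\le F''(u,A)\le\Fh(u,\overline A)=\Fhom(u,A).
\]

Now let $u\in L^1(A,\R^N)$ and $u^k:=T_{3^k}(u)$, so that $u^k\to u$ in $L^1$. If $u\in GBV_\star(A,\R^N)$, then
\begin{equation}\label{e:trlim}
\Fhom(u^k,A)\to\Fhom(u,A).
\end{equation}
Indeed, by item \ref{n:gbv} of the notation list, the three integrands of $u^k$ and $u$ agree on sets that increase to sets of full measure. Elsewhere $|\nabla u^k|\le|\nabla u|$, $|D^cu^k|\le|D^cu|$, and $|[u^k]|\le|[u]|$. So \eqref{e:trlim} follows from \eqref{e:growth} and dominated convergence if $\Fhom(u,A)$ is finite, and from monotone convergence otherwise. By the lower semicontinuity of $F''$ we deduce that $F''(u,A)\le\Fhom(u,A)$.

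Conversely, let $F'(u,A)<\infty$. Apply Lemma \ref{l:trunc} with $\beta=3^M$ to an optimal sequence, and pass to a subsequence along which $s$ is constant. This gives $k_M\ge M$ with
\[
\Fhom(u^{k_M},A)\le(1+C/M)F'(u,A)+C|A\cap\{|u|\ge3^M\}| .
\]
By \eqref{e:growth}, \eqref{e:g0}, and the lower semicontinuity of $V$, we have $u\in GBV_\star(A,\R^N)$. Then \eqref{e:trlim} gives $\Fhom(u,A)\le F'(u,A)$. Since the limit does not depend on the subsequence, \eqref{e:Glim} follows from the Urysohn property of $\Gamma$-convergence.
\end{proof}

\section{Stochastic homogenisation}
We now consider a stationary random medium, and indicate the dependence on $\omega$ by a superscript. The quantities $\mb^\omega$ and $\ms^\omega$ are measurable in $\omega$. Indeed, the competitors form a complete separable metric space that does not depend on $\omega$. The energies are Carath\'eodory functions or, in the case of $S_1$, increasing limits of such functions (replace $f$ by $f\wedge k$). Since $P$ is complete, the measurable projection theorem applies.

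\begin{proposition}[Homogenised random volume integrand]\label{p:svol}
Almost surely, \eqref{e:Hb} holds for all $\xi$ and $R$. The limit is jointly measurable and invariant under $(\tau_z)$.
\end{proposition}
\begin{proof}
We argue as in \cite{DMM}. For fixed $\xi$, Lemma \ref{l:cell}(i) and stationarity show that $I\mapsto\mb^\omega(\xi,\operatorname{int}I)$ is a subadditive process on $\mathcal I_n$. By Theorem \ref{t:AK}, almost surely \eqref{e:Hb} holds for all rational $\xi$ and all coordinate cubes with rational vertices, with a limit independent of the cube.

Let $R$ be any rectangle. Filling $R$, up to a set of small measure, with finitely many such cubes and using Lemma \ref{l:cell}(i), we see that the upper limit in \eqref{e:Hb} is at most $\Ph(\xi)$. Next choose a rational cube $Q\supset R$ and fill $Q\setminus\overline R$ in the same way. Lemma \ref{l:cell}(i) with $A=rQ$ shows that the lower limit is at least $\Ph(\xi)$. Lemma \ref{l:cell}(ii) extends the result to all $\xi$, with a continuous limit. Finally $\mb^{\tau_z\omega}(\xi,rR)=\mb^\omega(\xi,rR+z)$. Comparing $rR+z$ with dilations of slightly smaller and slightly larger rectangles gives the invariance.
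\end{proof}

\begin{proposition}[Homogenised random surface integrand]\label{p:ssurf}
Almost surely, \eqref{e:Hs} holds for all $x$, $\zeta\ne0$, and $\nu$. The limit is jointly measurable and invariant under $(\tau_z)$.
\end{proposition}
\begin{proof}
We follow the scheme of \cite{CDMSZs,CFZ}.

\emph{Step 1: rational data, cubes centred at the origin.} Let $\zeta$ and $\nu$ be rational, and choose $L\in\N$ such that $LR_\nu$ has integer entries. For $I\in\mathcal I_{n-1}$ with longest side $l$, set
\[
T_I:=LR_\nu\big(\operatorname{int}I\times(-l',l')\big),\quad l':=2\vee\tfrac l2,\qquad\mu(\omega,I):=L^{1-n}\ms^\omega(0,\zeta,\nu;T_I).
\]
If $I$ is partitioned into intervals $I_i$, the sets $T_{I_i}\subset T_I$ are disjoint and cover $T_I\cap\{|y\cdot\nu|<2\}$ up to a null set. By Lemma \ref{l:cell}(iii), $\mu$ is subadditive and bounded by $C\mathcal L^{n-1}$. For $z'\in\Z^{n-1}$ the vector $LR_\nu(z',0)$ belongs to $\Z^n\cap\Pi^\nu_0$, and translation by it preserves the boundary datum. So $\mu$ is a subadditive process for the group $(\tau_{LR_\nu(z',0)})_{z'}$.

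By Theorem \ref{t:AK}, $X^\omega_r(0):=X_r^\omega(0,\zeta,\nu)$ converges almost surely to some $\gamma(\omega)$. For $z\in\Z^n$ we have $X_r^{\tau_z\omega}(0)=X_r^\omega(z)$. By Lemma \ref{l:cell}(v), the set of convergence and the function $\gamma$ are therefore invariant under the whole group $(\tau_z)_{z\in\Z^n}$.

\emph{Step 2: rational data, arbitrary centres.} For rational $t\in(0,1/2)$ and $k\in\N$, let $\Omega_{t,k}$ be the event that the limit exists and $|X^\omega_r(0)-\gamma(\omega)|\le t$ for all rational $r\ge k$. As $k\to\infty$, these events increase to an event of probability one. By the pointwise ergodic theorem for $\Z^n$-actions, almost surely each set $\{z\in\Z^n:\tau_z\omega\in\Omega_{t,k}\}$ has a density in large centred cubes. This density is the conditional probability of $\Omega_{t,k}$ given the invariant $\sigma$-algebra, so it tends to $1$ almost surely as $k\to\infty$.

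Fix such an $\omega$, and let $x\in\R^n$ and $t$ be given. The ball $B_{c_0tr/2}(rx)$ occupies a fixed positive fraction of a centred cube whose side is proportional to $r$. Hence, if $k$ is large enough, for all large $r$ this ball contains a point $z\in\Z^n$ with $\tau_z\omega\in\Omega_{t,k}$. Choose rational $r_\pm$ with $r/r_-$ and $r_+/r$ in $[1+t,1+2t]$. By Lemma \ref{l:cell}(v) and the invariance of $\gamma$,
\[
\gamma(\omega)-t-Ct\le X_{r_+}^\omega(z)-Ct\le X^\omega_r(rx)\le X^\omega_{r_-}(z)+Ct\le\gamma(\omega)+t+Ct .
\]
Hence $X_r^\omega(rx)\to\gamma(\omega)$ for every $x$.

\emph{Step 3: arbitrary data.} Intersect the events of Step 2 over all rational $\zeta\ne0$ and $\nu$. On this intersection, Lemma \ref{l:cell}(iv) extends \eqref{e:Hs} to all $\zeta\ne0$ when $\nu$ is rational. Given any $\nu$ and $t\in(0,1)$, choose a rational $\nu'$ with $|R_\nu-R_{\nu'}|\le c_0t$. By Lemma \ref{l:cell}(v), for large $r$
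\[
X^\omega_{(1+t)r}(rx,\zeta,\nu')-Ct\le X_r^\omega(rx,\zeta,\nu)\le X^\omega_{r/(1+t)}(rx,\zeta,\nu')+Ct .
\]
The outer terms converge to $\gh(\zeta,\nu')\mp Ct$. Since $t$ is arbitrary, the limit \eqref{e:Hs} exists and is independent of $x$. It is invariant because the limits for rational data are. It is measurable in $\omega$ and continuous on $(\R^N\setminus\{0\})\times\hat\Sf^{n-1}_\pm$, hence jointly measurable.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:form} and \ref{t:main}]
Theorem \ref{t:form} follows from Propositions \ref{p:svol} and \ref{p:ssurf}, since in the ergodic case invariant functions are almost surely constant. Theorem \ref{t:main} is then Theorem \ref{t:det}, applied for each $\omega\in\Omega'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
By Remark \ref{r:hom}, Theorem \ref{t:main} applies with $\Omega$ reduced to a point. In this case \eqref{e:Hb} is the usual formula for $\Psi^{\rm qc}$, which proves the statement on the $\Gamma$-limit.

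Let $M<\infty$. The functional in the definition of $g^M$ is \eqref{e:F} with $\Psi$ replaced by $M\Psi_\infty$ and $f$ by $M^{-1/q}f$. These data satisfy our assumptions and give rise to the same $S_1$, hence to the same $\gh$. Their homogenised volume integrand vanishes at $0$. Evaluating the $\Gamma$-limit at $u_{0,\zeta,\nu}$ on $Q_1^\nu(0)$, we get $g^M=\gh$.

In particular $g^\infty\ge\gh$. For the converse, let $r\ge4$ and let $(u,v)$ be a competitor for $\ms(0,\zeta,\nu;Q^\nu_r(0))$. Extend it periodically along $\Pi_0^\nu$, and by $(u_{0,\zeta,\nu},1)$ on $\{|y\cdot\nu|>r/2\}$. Set $\eps_j:=1/(jr)$. The pairs $(u,v)(\cdot/\eps_j)$ converge to $(u_{0,\zeta,\nu},1)$ in $L^1(Q_1^\nu(0))$, and their energy $S_{\eps_j}$ equals $r^{1-n}S_1(u,v,Q^\nu_r(0))$. Hence $g^\infty(\zeta,\nu)\le X_r(0,\zeta,\nu)$, and we conclude by letting $r\to\infty$.
\end{proof}

\begin{thebibliography}{99}
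\bibitem{AK} M.~A. Akcoglu, U. Krengel, Ergodic theorems for superadditive processes, \emph{J. Reine Angew. Math.} 323 (1981).
\bibitem{Alb} G. Alberti, Rank one property for derivatives of functions with bounded variation, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 123 (1993).
\bibitem{ACF} R. Alessi, F. Colasanto, M. Focardi, Phase-field modelling of cohesive fracture. Part I: $\Gamma$-convergence results, preprint (2025).
\bibitem{AlFoc} R. Alicandro, M. Focardi, Variational approximation of free-discontinuity energies with linear growth, \emph{Commun. Contemp. Math.} 4 (2002).
\bibitem{Amb} L. Ambrosio, Existence theory for a new class of variational problems, \emph{Arch. Ration. Mech. Anal.} 111 (1990).
\bibitem{ADM} L. Ambrosio, G. Dal Maso, On the relaxation in $BV(\Omega;\R^m)$ of quasi-convex integrals, \emph{J. Funct. Anal.} 109 (1992).
\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.
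\bibitem{AT} L. Ambrosio, V.~M. Tortorelli, Approximation of functionals depending on jumps by elliptic functionals via $\Gamma$-convergence, \emph{Comm. Pure Appl. Math.} 43 (1990).
\bibitem{BMZ} A. Bach, R. Marziani, C.~I. Zeppieri, $\Gamma$-convergence and stochastic homogenisation of singularly-perturbed elliptic functionals, \emph{Calc. Var. Partial Differential Equations} 62 (2023).
\bibitem{BFM} G. Bouchitt\'e, I. Fonseca, L. Mascarenhas, A global method for relaxation, \emph{Arch. Ration. Mech. Anal.} 145 (1998).
\bibitem{CDMSZs} F. Cagnetti, G. Dal Maso, L. Scardia, C.~I. Zeppieri, Stochastic homogenisation of free-discontinuity problems, \emph{Arch. Ration. Mech. Anal.} 233 (2019).
\bibitem{CDMSZg} F. Cagnetti, G. Dal Maso, L. Scardia, C.~I. Zeppieri, A global method for deterministic and stochastic homogenisation in $BV$, \emph{Ann. PDE} 8 (2022).
\bibitem{Col} F. Colasanto, Phase-field approximation of vectorial cohesive models, arXiv:2610.06206.
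\bibitem{CFZ} F. Colasanto, M. Focardi, C.~I. Zeppieri, Homogenisation of phase-field functionals with linear growth, arXiv:2508.20845.
\bibitem{CCGM} S. Conti, V. Crismale, A. Garroni, A. Malusa, Phase-field approximation of sharp-interface energies accounting for lattice symmetry, arXiv:2601.07497.
\bibitem{CFI16} S. Conti, M. Focardi, F. Iurlano, Phase field approximation of cohesive fracture models, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016).
\bibitem{CFI24} S. Conti, M. Focardi, F. Iurlano, Phase-field approximation of a vectorial, geometrically nonlinear cohesive fracture energy, \emph{Arch. Ration. Mech. Anal.} 248 (2024).
\bibitem{CFIden} S. Conti, M. Focardi, F. Iurlano, Approximation of $SBV$ functions with possibly infinite jump set, \emph{J. Funct. Anal.} 288 (2025); arXiv:2309.16557.
\bibitem{CFI25} S. Conti, M. Focardi, F. Iurlano, Superlinear free-discontinuity models: relaxation and phase-field approximation, arXiv:2505.00852.
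\bibitem{DM} G. Dal Maso, \emph{An introduction to $\Gamma$-convergence}, Birkh\"auser, 1993.
\bibitem{DMD} G. Dal Maso, D. Donati, Homogenisation of vectorial free-discontinuity functionals with cohesive type surface terms, arXiv:2409.07820.
\bibitem{DMM} G. Dal Maso, L. Modica, Nonlinear stochastic homogenization and ergodic theory, \emph{J. Reine Angew. Math.} 368 (1986).
\bibitem{DMT22} G. Dal Maso, R. Toader, A new space of generalised functions with bounded variation motivated by fracture mechanics, \emph{NoDEA Nonlinear Differential Equations Appl.} 29 (2022).
\bibitem{DMT24} G. Dal Maso, R. Toader, Homogenisation problems for free discontinuity functionals with bounded cohesive surface terms, \emph{Arch. Ration. Mech. Anal.} 248 (2024).
\bibitem{DMS} L. Diening, J. M\'alek, M. Steinhauer, On Lipschitz truncations of Sobolev functions (with variable exponent) and their selected applications, \emph{ESAIM Control Optim. Calc. Var.} 14 (2008).
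\bibitem{FL} I. Fonseca, G. Leoni, \emph{Modern methods in the calculus of variations: $L^p$ spaces}, Springer, 2007.
\bibitem{Kri} J. Kristensen, Lower semicontinuity in spaces of weakly differentiable functions, \emph{Math. Ann.} 313 (1999).
\end{thebibliography}
\end{document}
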